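\documentclass[reqno]{amsart}
\usepackage{amssymb,esint,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[An energy proof, singular-degenerate coefficients]
{An energy proof of $L_p$-solvability for parabolic equations with
singular or degenerate coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dong and Phan on
the $L_p$-solvability of the conormal problem for divergence form parabolic
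equations in $\{x_d>0\}$ with the weight $x_d^\alpha$,
$\alpha\in(-1,\infty)$, and partially VMO coefficients. Hardy's inequality
and a slowly varying cutoff compare a solution with a solution of the frozen
equation in the energy norm. A covering argument then shows directly that
the energy solution has its gradient in $L_p$. The proof needs no
$L_p$-theory for a model equation, no method of continuity, and no maximal
function, reverse H\"older inequality, or compactness theorem. We also deduce
the weighted mixed-norm version of the theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this paper is to simplify the $L_p$-theory of parabolic
equations in a half space whose coefficients vanish or blow up like a power
of the distance to the boundary.

Fix $\alpha\in(-1,\infty)$ and $T\in(-\infty,\infty]$, and put
$\bR^d_+=\{x\in\bR^d:x_d>0\}$ and $\Omega_T=(-\infty,T)\times\bR^d_+$. Let
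$a=(a_{ij})$ be a measurable, possibly nonsymmetric, matrix on $\Omega_T$
such that for some $\kappa\in(0,1)$,
\begin{equation}\label{ell}
a_{ij}\xi_i\xi_j\ge\kappa|\xi|^2\quad(\xi\in\bR^d),\qquad
|a_{ij}|\le\kappa^{-1}.
\end{equation}
For $\lambda>0$, the problem under study is
\begin{equation}\label{eqn}
\left\{
\begin{aligned}
x_d^\alpha(u_t+\lambda u)-D_i\big[x_d^\alpha(a_{ij}D_ju-F_i)\big]
 &=\sqrt\lambda\,x_d^\alpha f\\
\lim_{x_d\to0^+}x_d^\alpha(a_{dj}D_ju-F_d)&=0
\end{aligned}\right.\quad\text{in }\Omega_T.
\end{equation}
Dong and Phan \cite[Theorem 2.2]{DP} proved that, for large $\lambda$, it is
uniquely solvable in $L_p$ with respect to $x_d^\alpha\,dx\,dt$ when $a$ is
measurable in $x_d$ and has small mean oscillation in the other variables.
They had treated the $A_2$ range $|\alpha|<1$ in \cite{DP0}, and the class
of coefficients goes back to Kim and Krylov \cite{KK}. We reprove this result
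in full as Theorem \ref{main}, and deduce its weighted mixed-norm version
\cite[Theorem 2.4]{DP} as Theorem \ref{mixed}. The local estimates and the
non-divergence form equations in \cite{DP} are not discussed here.

Two earlier proofs are known to us. In \cite{DP}, a weighted Sobolev
inequality, Moser's iteration, and a bootstrap give a Lipschitz estimate for
\emph{simple} coefficients $\bar a=\bar a(x_d)$. An $L_p$-theory for simple
coefficients comes next, with an iteration over annuli for existence when
$p<2$. The general case follows by perturbation, a partition of unity in
time, and the method of continuity. Bekmaganbetov and Dong \cite{BD} removed
Moser's iteration and thereby covered systems. They also first solve the
equation with simple coefficients in $L_p$, and then use mean oscillation
estimates and a generalized Fefferman--Stein theorem.

The obstacle to a direct argument is the error $(a-\bar a)Du$ made in
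freezing the coefficients. H\"older's inequality makes it small in $L_2$
only if $Du$ is already known to have higher integrability. One can get
around this by compactness, as in \cite{BW} and, for a different degenerate
problem, in \cite{FP}, where a weighted Aubin--Lions theorem is required.

We use an energy estimate instead. Let $w$ solve the homogeneous frozen
equation in a polytope $\{\rho>0\}$ and agree with $u$ on its boundary. Then
$v=u-w$ solves the \emph{original} equation with the error $(a-\bar a)Dw$.
This error is small away from the boundary, where $Dw$ is bounded. We apply
Caccioppoli's inequality to $v$ with the cutoff $(\rho^\epsilon-1/2)_+$. The
derivatives of the cutoff cost only $\epsilon\int v^2/\rho^2$, which is
$O(\epsilon)$ by Hardy's inequality in a tangential direction, where the
weight plays no role. See Proposition \ref{compare}. Since only $L_2$ norms
occur, one covering argument shows that the energy solution lies in $L_p$,
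and existence comes together with the estimate. On large cylinders
Caccioppoli's inequality alone suffices, so the partition of unity is not
needed either. Besides elementary Hilbert space and measure theory, the
proof of Theorem \ref{main} uses only Hardy's inequality on an interval, the
unweighted Sobolev embedding on a cube, and Vitali's covering lemma.

Several ingredients are borrowed. The Lipschitz estimate, Proposition
\ref{lip}, is from \cite{DP}, and \cite{BD} showed that a bootstrap gives it
without Moser's iteration. We include a short proof of this kind. The use of
$\bar a_{dj}D_jw$ and the estimate of $w_t$ in it go back to Dong and Kim
\cite{DK11}. The level set method is due to Caffarelli and Peral \cite{CP},
and we use the exit time form of Acerbi and Mingione \cite{AM}. Placing the
error on $Dw$ is part of the compactness approach \cite{BW}, and the use of
Hardy's inequality with small powers of the distance goes back to Ne\v cas
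\cite{Ne}. We have not seen these two devices combined to obtain the
comparison estimate.

Section \ref{sec2} fixes notation and states the theorems. Section
\ref{sec3} contains the $L_2$-theory, and Section \ref{sec4} the Lipschitz
estimate. The theorems are proved in Section \ref{sec5}.

\section{Notation and main theorems}\label{sec2}

\subsection{Notation}
We write $z=(t,x)=(z',x_d)$ with $z'=(t,x')$, $\Omega=\Omega_\infty$,
$p'=p/(p-1)$, and $s_+=\max\{s,0\}$. We regard
$d\mu=x_d^\alpha\chi_\Omega\,dz$ as a measure on $\bR^{d+1}$. For an open
set $O\subset\bR^{d+1}$, we put $L_p(O)=L_p(O\cap\Omega,\mu)$ and take weak
derivatives in $O\cap\Omega$. The norm of $L_p=L_p(\bR^{d+1})$ is
$\|\cdot\|_p$.

A \emph{cylinder} is a set
\[
C=C_r(z_0)=\{z:|t-t_0|<r^2,\ \max_i|x_i-x_{0i}|<r\},\qquad z_0\in\Omega,
\]
and $kC=C_{kr}(z_0)$. Cylinders are balls for a metric on $\bR^{d+1}$. Since
$\alpha>-1$, $\mu(C_r(z_0))$ is comparable to $r^{d+2}(r+x_{0d})^\alpha$.
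Hence, with $n=d+2+|\alpha|$,
\begin{equation}\label{doubling}
\mu(C_r(z_0))\le N(r/s)^n\mu(C_s(z))\qquad
(z\in C_r(z_0)\cap\Omega,\ 0<s\le r).
\end{equation}
We set $\av{g}_{s,C}=(\fint_C|g|^s\,d\mu)^{1/s}$ and
$\av{g}_C=\av{g}_{2,C}$. Constants $N$ depend on $d,\alpha,\kappa$ and on
the exponents in use, but never on $\lambda$.

It is convenient to put
\[
\cD u=(Du,\sqrt\lambda\,u),\qquad G=(F,f),\qquad
A=\begin{pmatrix}a&0\\0&1\end{pmatrix}.
\]
All coefficient matrices $A$, $\bar A$ below have this form and satisfy
\eqref{ell}. Such a matrix is \emph{simple} if it depends only on $x_d$. We
call $u$ an \emph{$L_p$-solution of $(A,G)$ in $O$} if $\cD u,G\in L_p(O)$
and
\begin{equation}\label{weak}
\int u\varphi_t\,d\mu=\int(A\cD u-G)\cdot\cD\varphi\,d\mu
\qquad\text{for all }\varphi\in C_0^\infty(O).
\end{equation}
The test functions need not vanish on $\{x_d=0\}$, and this expresses the
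boundary condition. The notion is invariant under the scaling that replaces
$u$, $A$, $G$, $\lambda$ by $r^{-1}u(r^2t,rx)$, $A(r^2t,rx)$, $G(r^2t,rx)$,
$r^2\lambda$.

In \cite{DP}, a weak solution of \eqref{eqn} is a function satisfying
\eqref{weak} in $O=\{t<T\}$. The space $\cH^1_p(\Omega_T,\mu)$ consists of
those $u$ for which $u,Du\in L_p(\Omega_T)$ and $u_t=D_ig_i+g_0/x_d+g$ with
$g_0,\dots,g_d,g\in L_p(\Omega_T)$. For solutions the last condition is
automatic, because \eqref{weak} gives
\[
u_t=\sum_{i=1}^dD_iJ_i+\alpha J_d/x_d-\sqrt\lambda\,J_{d+1},
\qquad J=A\cD u-G.
\]
So the weak solutions in $\cH^1_p(\Omega_T,\mu)$ are exactly the
$L_p$-solutions in $\{t<T\}$.

\subsection{Main theorems}
Let $Q_r^+(z_0)=(t_0-r^2,t_0)\times\{x\in\bR^d_+:|x-x_0|<r\}$, and let
$[a_{ij}]_{r,z_0}(x_d)$ be the average of $a_{ij}(\cdot,x_d)$ over
$(t_0-r^2,t_0)\times\{|x'-x_0'|<r\}$.

\begin{assumption}[$\gamma_0,R_0$]\label{vmo}
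For all $i,j$, all $r\in(0,R_0]$, and all $z_0\in\overline{\Omega_T}$,
\[
\fint_{Q_r^+(z_0)}\big|a_{ij}-[a_{ij}]_{r,z_0}(x_d)\big|\,d\mu\le\gamma_0.
\]
\end{assumption}

\begin{theorem}\label{main}
Let $\alpha\in(-1,\infty)$, $\kappa\in(0,1)$, and $p\in(1,\infty)$. There
are $\gamma_0\in(0,1)$, $\lambda_0>0$, and $N$, depending only on
$d,\alpha,\kappa,p$, with the following property. Let \eqref{ell} and
Assumption \ref{vmo} $(\gamma_0,R_0)$ hold for some $R_0\in(0,\infty)$, and
let $\lambda\ge\lambda_0R_0^{-2}$. Then for all $F\in L_p(\Omega_T,\mu)^d$
and $f\in L_p(\Omega_T,\mu)$, problem \eqref{eqn} has exactly one weak
solution $u\in\cH^1_p(\Omega_T,\mu)$, and
\begin{equation}\label{est}
\|Du\|_{L_p(\Omega_T,\mu)}+\sqrt\lambda\,\|u\|_{L_p(\Omega_T,\mu)}
\le N\|F\|_{L_p(\Omega_T,\mu)}+N\|f\|_{L_p(\Omega_T,\mu)}.
\end{equation}
\end{theorem}

For a weight $\nu$ on a metric measure space, let
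$[\nu]_{A_p}=\sup_B(\fint_B\nu)(\fint_B\nu^{1-p'})^{p-1}$, where $B$ runs
over all balls. For $\omega=\omega_0(t)\omega_1(x)$, let
\[
\|g\|_{L_{q,p}(\Omega_T,\omega\,d\mu)}=\bigg(\int_{-\infty}^T
\Big(\int_{\bR^d_+}|g|^p\omega_1x_d^\alpha\,dx\Big)^{q/p}\omega_0\,dt
\bigg)^{1/q},
\]
and define $\cH^1_{q,p}(\Omega_T,\omega\,d\mu)$ with this norm in place of
the $L_p$ norm.

\begin{theorem}\label{mixed}
Let $p,q,K\in(1,\infty)$, $[\omega_0]_{A_q(\bR)}\le K$, and
$[\omega_1]_{A_p(\bR^d_+,x_d^\alpha dx)}\le K$. Then Theorem \ref{main}
holds for the spaces $L_{q,p}(\Omega_T,\omega\,d\mu)$ and
$\cH^1_{q,p}(\Omega_T,\omega\,d\mu)$, with $\gamma_0,\lambda_0,N$ depending
only on $d,\alpha,\kappa,p,q,K$.
\end{theorem}

\section{Energy inequalities and \texorpdfstring{$L_2$}{L2}-solutions}
\label{sec3}

The first lemma justifies all integrations by parts in the paper.

\begin{lemma}\label{product}
Let $p\in(1,\infty)$ and $\cD u,J\in L_p(O)$, and suppose that
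\begin{equation}\label{flux}
\int u\varphi_t\,d\mu=\int J\cdot\cD\varphi\,d\mu
\qquad\text{for all }\varphi\in C_0^\infty(O).
\end{equation}
\begin{enumerate}
\item[(i)] The identity \eqref{flux} remains true if
$\varphi_t,\cD\varphi\in L_{p'}(O)$ and $\varphi$ vanishes outside a compact
subset of $O$.
\item[(ii)] If $(v,\tilde J)$ satisfies the same hypotheses with $p'$ in
place of $p$, and $\psi$ is Lipschitz with compact support in $O$, then
\[
\int uv\psi_t\,d\mu
=\int\big(J\cdot\cD(\psi v)+\tilde J\cdot\cD(\psi u)\big)\,d\mu.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We approximate $\varphi$ in the norm
$\|\varphi_t\|_{p'}+\|\cD\varphi\|_{p'}$. Let
$g(y)=\int(|\varphi_t|+|\cD\varphi|)^{p'}(z',y)\,dz'$. Since $y^\alpha g$ is
integrable, $y^{1+\alpha}g(y)\to0$ along a sequence $y\downarrow0$, which
can be chosen to avoid any given null set. Along such a sequence the
functions $\varphi(z',\max\{x_d,y\})$ converge to $\varphi$. Each of them is
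independent of $x_d$ for $x_d<y$, and is therefore the limit of its standard
mollifications. We multiply these by a fixed function in $C_0^\infty(O)$
that equals $1$ near the support of $\varphi$.

(ii) Let $u^h$ denote mollification in $t$ with an even kernel. Test the two
equations with $(\psi v^h)^h$ and $(\psi u^h)^h$, respectively, and add. The
left-hand side becomes
\[
\int\big(u^h(\psi v^h)_t+v^h(\psi u^h)_t\big)\,d\mu=\int u^hv^h\psi_t\,d\mu.
\]
Now let $h\to0$.
\end{proof}

Let $V(O)$ be the closure of $C_0^\infty(O)$ in the Hilbert norm
$\|\cD\varphi\|_2$. Fix a nonnegative $\phi\in C_0^\infty(\bR^{d+1})$ that
equals $1$ near the origin, and put $\phi_k(z)=\phi(z/k)$.

\begin{lemma}\label{energy}
Let $O\subset\bR^{d+1}$ be open and $G\in L_2(O)$.
\begin{enumerate}
\item[(i)] There is an $L_2$-solution $u\in V(O)$ of $(A,G)$ in $O$ with
$\|\cD u\|_{L_2(O)}\le\kappa^{-1}\|G\|_{L_2(O)}$.
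\item[(ii)] If $u$ is any $L_2$-solution of $(A,G)$ in $O$, and $\zeta\ge0$
is Lipschitz with compact support in $O$, then
\begin{equation}\label{cacc}
\int\zeta^2|\cD u|^2\,d\mu\le N\int\zeta^2|G|^2\,d\mu
+N\int u^2\big(|D\zeta|^2+\zeta(\zeta_t)_+\big)\,d\mu.
\end{equation}
\item[(iii)] If $O=\bR^{d+1}$ and $G=0$ for $t<\tau$, then every
$L_2$-solution vanishes for $t<\tau$. In particular, the $L_2$-solution in
$\bR^{d+1}$ is unique.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We follow Lions \cite{Li}. For $\varphi\in C_0^\infty(O)$, let
$S\varphi\in V(O)$ represent the bounded functional
$u\mapsto\int(A\cD u\cdot\cD\varphi-u\varphi_t)\,d\mu$. Taking $u=\varphi$
shows that $\|S\varphi\|_{V(O)}\ge\kappa\|\varphi\|_{V(O)}$. So
$S\varphi\mapsto\int G\cdot\cD\varphi\,d\mu$ is a well-defined functional of
norm at most $\kappa^{-1}\|G\|_{L_2(O)}$ on the range of $S$. Extend it to
$V(O)$ with the same norm, and let $u$ represent the extension.

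(ii) Lemma \ref{product} (ii) with $v=u$ and $\psi=\zeta^2$ gives
\[
\int(A\cD u-G)\cdot\big(\zeta^2\cD u+2\zeta u\,(D\zeta,0)\big)\,d\mu
=\int u^2\zeta\zeta_t\,d\mu.
\]
Use \eqref{ell} and Young's inequality.

(iii) Take $\zeta=\min\{1,(\tau-t)_+\}\phi_k$ in \eqref{cacc}. Then
$\zeta G=0$ and $|D\zeta|+(\zeta_t)_+\le N/k$. Let $k\to\infty$.
\end{proof}

The \emph{adjoint problem} with data $\tilde G$ is
\[
-\int v\varphi_t\,d\mu=\int(A^{\mathsf T}\cD v-\tilde G)\cdot\cD\varphi\,d\mu.
\]
After the change $t\mapsto-t$ it has the form \eqref{weak}.

\begin{lemma}\label{dual}
Suppose that in every bounded open subset of $\bR^{d+1}$, $u$ is an
$L_p$-solution of $(A,G)$ and $v$ is an $L_{p'}$-solution of the adjoint
problem with data $\tilde G$. If
$(|\cD u|+|G|)(|\cD v|+|\tilde G|)\in L_1$, then
\[
\int\tilde G\cdot\cD u\,d\mu=\int G\cdot\cD v\,d\mu.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{product} (ii) with $J=A\cD u-G$,
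$\tilde J=\tilde G-A^{\mathsf T}\cD v$, and $\psi=\phi_k$. The terms with
derivatives of $\phi_k$ vanish as $k\to\infty$, and
$J\cdot\cD v+\tilde J\cdot\cD u=\tilde G\cdot\cD u-G\cdot\cD v$.
\end{proof}

\section{Equations with simple coefficients}\label{sec4}

The following estimate is all that we need about simple coefficients.

\begin{proposition}\label{lip}
Let $\bar A$ be simple, let $C$ be a cylinder, and let $w$ be an
$L_2$-solution of $(\bar A,0)$ in $5C$. Then
$\|\cD w\|_{L_\infty(C)}\le N\av{\cD w}_{5C}$, where
$N=N(d,\alpha,\kappa)$.
\end{proposition}

\begin{proof}
By scaling, we may assume that $C=C'\times(b-1,b+1)$ has radius $1$ and that
$\av{\cD w}_{5C}\le1$. Let
\[
\partial=(\partial_t,D_1,\dots,D_{d-1},\sqrt\lambda),
\]
where the last entry acts by multiplication, and let $\partial^j$ be the
array of all products of $j$ entries. These operators commute with the
equation, and so does mollification in $z'$. After mollifying, we may
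therefore assume that $\av{\cD w}_{4C}\le N$ and that every component $v$ of
every $\partial^jw$ is an $L_2$-solution of $(\bar A,0)$ in $4C$.

\emph{Step 1: tangential derivatives.} For such $v$ and $3\le r<r'\le4$,
\begin{equation}\label{two}
\av{\cD v}_{rC}\le N\av{v}_{r'C},\qquad
\av{\partial v}_{rC}\le N\av{\cD v}_{r'C},
\end{equation}
with $N$ depending also on $r'-r$. The first inequality follows from
\eqref{cacc}. In the second, only $v_t$ needs attention. Take
$\zeta\in C_0^\infty(r'C)$ with $0\le\zeta\le1$ and $\zeta=1$ on $rC$.
Applying \eqref{cacc} to $v_t$ with the cutoff $\zeta^2$ gives
$\|\cD(\zeta^2v_t)\|_2\le N\|\zeta v_t\|_2$. Testing the equation of $v$
with $\zeta^2v_t$, we get
\[
\|\zeta v_t\|_2^2=-\int\bar A\cD v\cdot\cD(\zeta^2v_t)\,d\mu
\le N\|\cD v\|_{L_2(r'C)}\|\zeta v_t\|_2,
\]
which proves \eqref{two}. Repeated use of \eqref{two} gives
$\av{\partial^{j+1}w}_{3C}+\av{\cD\partial^jw}_{3C}\le N_j$ for all $j\ge0$.
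Put $\cU=\bar a_{dl}D_lw$ and
\[
h_k(y)=\sum_{j=0}^k\esssup_{z'\in C'}
\big(|\partial^{j+1}w|+|\partial^j\cU|\big)(z',y).
\]
The Sobolev embedding in $z'$ yields
\begin{equation}\label{hk}
\int_{(b-3)_+}^{b+3}h_k(y)^2y^\alpha\,dy\le N_k(1+b)^\alpha
\qquad(k\ge0).
\end{equation}

\emph{Step 2: the normal direction.} Since $\bar a_{dd}\ge\kappa$, we have
$|\cD\partial^jw|\le N_jh_j$ for $z'\in C'$. So it suffices to bound $h_0$
on $((b-1)_+,b+1)$. The equation reads
\begin{equation}\label{ode}
D_d(x_d^\alpha\cU)
=x_d^\alpha\Big(w_t+\lambda w-\sum_{i<d}\bar a_{il}D_lD_iw\Big).
\end{equation}
Consequently, for $z'\in C'$,
\begin{equation}\label{normal}
|D_d\partial^{j+1}w|+x_d^{-\alpha}|D_d(x_d^\alpha\partial^j\cU)|
\le N_jh_{j+1}(x_d).
\end{equation}

If $b>2$, then $y^\alpha$ is comparable to $(1+b)^\alpha$ on $I=(b-1,b+1)$.
Apply $\sup_I|g|\le\int_I(|g|+|g'|)$ to $\partial w$ and to
$(x_d/b)^\alpha\cU$. By \eqref{normal} and \eqref{hk}, this gives
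$h_0\le N\int_Ih_1\le N$ on $I$.

Now let $b\le2$. By \eqref{weak}, the identity \eqref{ode} holds in the
sense of distributions across $\{x_d=0\}$ when $x_d^\alpha\cU$ and the
right-hand side are extended by zero. Thus $x_d^\alpha\cU$, and likewise
$x_d^\alpha\partial^j\cU$, vanishes at $x_d=0$ for a.e.\ $z'$. We integrate
\eqref{normal} starting from $0$ for $x_d^\alpha\partial^j\cU$. For
$\partial^{j+1}w$ we start from a point of $(2,3)$ and average over that
point. Using \eqref{hk} on $(2,3)$, we obtain for a.e.\ $y\in(0,3)$
\begin{equation}\label{iter}
h_k(y)\le N_k\Big(1+\int_y^3h_{k+1}(s)\,ds
+y^{-\alpha}\int_0^yh_{k+1}(s)s^\alpha\,ds\Big).
\end{equation}
By \eqref{hk} and $\alpha>-1$, we have $\int_0^3h_{k+1}s^\alpha\,ds\le N_k$.
Hence \eqref{iter} shows that
\begin{equation}\label{power}
h_k(y)\le N_ky^{-\beta}\quad\text{a.e.\ on }(0,3)\quad\text{for all }k\ge0
\end{equation}
with $\beta=\alpha_+$. If \eqref{power} holds with some
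$\beta\in(0,\alpha]$, then it holds with $\beta'=(\beta-1/2)_+$. Indeed,
$s^{-\beta}\le Ny^{-\beta'}s^{-1/2}$ for $y\le s\le3$, and the last term of
\eqref{iter} is at most $N_ky^{1-\beta}$. After $\lceil2\alpha_+\rceil$
steps we reach $\beta=0$.
\end{proof}

\section{Equations with partially VMO coefficients}\label{sec5}

\subsection{Proof of Theorem \ref{main}}
The main step is the following comparison estimate. Here $n$ is the exponent
in \eqref{doubling}.

\begin{proposition}\label{compare}
There are $\Lambda\ge1$ and $N$, depending only on $d,\alpha,\kappa$, with
the following property. Let $\epsilon\in(0,1)$,
$\delta=\epsilon2^{-n/\epsilon}$, and $m>0$. Let $C$ be a cylinder, let $r$
be the radius of $C^*=8dC$, and let $u$ be an $L_2$-solution of $(A,G)$ in
$C^*$ with
\[
\av{\cD u}_{C^*}\le m,\qquad\av{G}_{C^*}\le\delta m.
\]
Suppose that either
\[
\textup{(a)}\ \ r\sqrt\lambda\ge1/\delta,\qquad\text{or}\qquad
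\textup{(b)}\ \ \av{A-\bar A}_{1,C^*}\le\delta\ \text{ for some simple }\bar A.
\]
Then
\begin{equation}\label{good}
\int_{C\cap\{|\cD u|>\Lambda m\}}|\cD u|^2\,d\mu\le N\epsilon m^2\mu(C).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $r=m=1$. In case (a) we have $|u|\le\delta|\cD u|$, so
\eqref{cacc} gives $\int_C|\cD u|^2\,d\mu\le N\delta^2\mu(C)$.

Consider case (b). We may assume that $d\ge2$. Indeed, if $d=1$, add a
tangential variable on which nothing depends, and replace $a$, $\bar a$, $G$
by $\operatorname{diag}(1,a)$, $\operatorname{diag}(1,\bar a)$, $(0,G)$,
keeping the radii of $C$ and $C^*$. Let $z_0$ be the center of $C$, and put
\[
\rho(z)=1-|t-t_0|-\sum_{i=1}^d|x_i-x_{0i}|,\qquad P=\{\rho>0\}.
\]
Then $P\subset C^*$, and $\rho\ge2/3$ on $C$.

The function $u$ solves $(\bar A,E)$ with $E=G+(\bar A-A)\cD u$. Let
$v\in V(P)$ be the solution of $(\bar A,E)$ in $P$ given by Lemma
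\ref{energy} (i). Then $w=u-v$ solves $(\bar A,0)$ in $P$, and
\[
\int_P\big(|\cD v|^2+|\cD w|^2\big)\,d\mu\le N\mu(C).
\]
For $z\in P\cap\Omega$, the cylinder with center $z$ and radius
$\rho(z)/(d+1)$ lies in $P$. So Proposition \ref{lip} and \eqref{doubling}
give
\begin{equation}\label{wbound}
|\cD w|^2\le N\rho^{-n}\quad\text{a.e.\ in }P\cap\Omega.
\end{equation}
A line parallel to the $x_1$-axis meets $P$ in an interval on which
$x_d^\alpha$ is constant and $\rho$ is the distance to the nearer endpoint.
Hardy's inequality on these intervals gives, first for functions in
$C_0^\infty(P)$ and then for $v$ by Fatou's lemma,
\begin{equation}\label{hardy}
\int_Pv^2\rho^{-2}\,d\mu\le4\int_P|D_1v|^2\,d\mu\le N\mu(C).
\end{equation}

Now observe that
\[
\bar A\cD v-E=A\cD v-\big(G+(\bar A-A)\cD w\big).
\]
Thus $v$ also solves $(A,\,G+(\bar A-A)\cD w)$ in $P$. We apply \eqref{cacc}
to this equation with
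\[
\zeta=\big((\rho_+)^\epsilon-1/2\big)_+.
\]
This cutoff is supported in $\{\rho\ge2^{-1/\epsilon}\}$, where
$|\cD w|^2\le N2^{n/\epsilon}$ by \eqref{wbound}. It satisfies
$0\le\zeta\le1$, $\zeta\ge1/6$ on $C$, and
$|D\zeta|+|\zeta_t|\le N\epsilon/\rho$. Since $A-\bar A$ is bounded and
$\rho\le1$, (b) and \eqref{hardy} give
\begin{align*}
\int_C|\cD v|^2\,d\mu
&\le N\int_{C^*}\big(|G|^2+2^{n/\epsilon}|A-\bar A|\big)\,d\mu
 +N\epsilon\int_Pv^2\rho^{-2}\,d\mu\\
&\le N\big(\delta^2+2^{n/\epsilon}\delta+\epsilon\big)\mu(C)
 \le N\epsilon\mu(C).
\end{align*}
By \eqref{wbound}, $|\cD w|\le\Lambda/2$ on $C$ for some
$\Lambda=\Lambda(d,\alpha,\kappa)\ge1$. On $C\cap\{|\cD u|>\Lambda\}$ we
then have $|\cD u|\le2|\cD v|$, and \eqref{good} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $T<\infty$, extend $a$ to $\Omega$ by even reflection in $t=T$. Put
$R=R_0/(2d)$. Then, with $N_0=N_0(d,\alpha)\ge1$, every cylinder $C$ of
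radius $r\le R$ admits a simple $\bar A$ such that
\begin{equation}\label{osc}
\av{A-\bar A}_{1,C}\le N_0\gamma_0.
\end{equation}
Indeed, reflect the part of $C\cap\Omega$ that lies in $\{t>T\}$, if there
is one. This map is at most two-to-one, and up to a null set its image lies
in some $Q^+_{2dr}(z_1)\subset\Omega_T$ of comparable measure. So we can
take $\bar a=[a]_{2dr,z_1}$. Note that \eqref{osc} is preserved by
transposition and time reversal.

We first show that, for suitable $\gamma_0$ and $\lambda_0$, the
$L_2$-solution $u$ of $(A,G)$ in $\bR^{d+1}$ satisfies
\begin{equation}\label{Lp}
\|\cD u\|_p\le N\|G\|_p\qquad\text{whenever }G\in L_2\cap L_p.
\end{equation}
For $p=2$ this is Lemma \ref{energy}.

\emph{Step 1: $p>2$.} Let $\epsilon$ and $\delta$ be as in Proposition
\ref{compare}, with $\epsilon$ to be chosen, and set $\gamma_0=\delta/N_0$
and $\lambda_0=(2d/\delta)^2$. Then (a) holds if $r>R$, and (b) holds if
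$r\le R$. Put
\[
U=|\cD u|,\qquad H=\max\{U,|G|/\delta\}\in L_2,
\]
and fix $m>0$. Let $z\in\Omega$ be a Lebesgue point of $H^2$ with $H(z)>m$.
The function $r\mapsto\av{H}_{C_r(z)}$ is continuous, exceeds $m$ for small
$r$, and tends to $0$ as $r\to\infty$. Let $C^z$ be the largest cylinder
centered at $z$ with $\av{H}_{C^z}=m$. Then $\av{H}_{24dC^z}\le m$, so
Proposition \ref{compare} applies to $3C^z$ and gives
\[
\int_{3C^z\cap\{U>\Lambda m\}}U^2\,d\mu\le N\epsilon m^2\mu(C^z)
\le N\epsilon\int_{C^z\cap\{H>m/2\}}H^2\,d\mu.
\]
The last step holds because $\{H\le m/2\}$ contributes at most a quarter of
$\int_{C^z}H^2\,d\mu=m^2\mu(C^z)$.

By the finite Vitali lemma, any compact set of such points $z$ is covered by
the triples of finitely many disjoint cylinders $C^z$. Summing, and using
the inner regularity of the measure, we obtain
\[
\int_{\{U>\Lambda m\}}U^2\,d\mu\le N\epsilon\int_{\{U>m/2\}}U^2\,d\mu
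+N\delta^{-2}\int_{\{|G|>\delta m/2\}}|G|^2\,d\mu.
\]
Multiply by $(p-2)m^{p-3}$ and integrate over $0<m<L$. The quantity
$I_L=\int U^2\min\{U/\Lambda,L\}^{p-2}\,d\mu$ is finite because $U\in L_2$,
and we find
\[
I_L\le N\epsilon(2\Lambda)^{p-2}I_L+N2^{p-2}\delta^{-p}\|G\|_p^p.
\]
Choose $\epsilon=\epsilon(d,\alpha,\kappa,p)$ so that
$N\epsilon(2\Lambda)^{p-2}\le1/2$. Absorbing the first term and letting
$L\to\infty$ gives \eqref{Lp}.

\emph{Step 2: $p<2$.} Take the constants $\gamma_0,\lambda_0$ of Step 1 for
$p'$. For $\tilde G\in L_2\cap L_{p'}$, let $v$ be the $L_2$-solution of the
adjoint problem. By Lemma \ref{dual} and Step 1,
\[
\Big|\int\tilde G\cdot\cD u\,d\mu\Big|=\Big|\int G\cdot\cD v\,d\mu\Big|
\le N\|G\|_p\|\tilde G\|_{p'},
\]
which proves \eqref{Lp}. Thus, for every $p\in(1,\infty)$, our choice of
constants makes \eqref{Lp} valid with both exponents $p$ and $p'$, for the
equation and for its adjoint.

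\emph{Step 3: existence.} Extend $G\in L_p(\Omega_T)$ by zero, and
approximate it in $L_p$ by $G_k\in L_2\cap L_p$. By \eqref{Lp} and
linearity, the $L_2$-solutions $u_k$ are such that $\cD u_k$ converges in
$L_p$. The limit is an $L_p$-solution of $(A,G)$, and its restriction to
$\Omega_T$ satisfies \eqref{est}.

\emph{Step 4: uniqueness.} Let $u$ be an $L_p$-solution of $(A,0)$ in
$\{t<T\}$, and let $\tau<\tau'<T$. Take a smooth $\eta(t)$ equal to $1$ for
$t\le\tau$ and to $0$ for $t\ge\tau'$. Then $\eta u$ is an $L_p$-solution in
$\bR^{d+1}$ with data $G=(0,\lambda^{-1/2}\eta'u)$, which vanish for
$t\le\tau$. Let $\tilde G$ be bounded, with bounded support in $\{t<\tau\}$.
The adjoint $L_2$-solution $v$ has $\cD v\in L_{p'}$, and it vanishes for
$t>\tau$ by Lemma \ref{energy} (iii). Lemma \ref{dual} gives
\[
\int\tilde G\cdot\cD u\,d\mu=\int G\cdot\cD v\,d\mu=0.
\]
Hence $u=0$ for $t<\tau$. Since $\tau<T$ is arbitrary, the proof is
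complete.
\end{proof}

\subsection{Proof of Theorem \ref{mixed}}
Only this subsection uses the theory of weights. Let $\nu$ be a weight with
$[\nu]_{A_p}\le K'$ on a metric space with a doubling measure $\mu$, and
write $\nu(E)=\int_E\nu\,d\mu$. There are $\sigma\in(1,\min\{p,2\})$,
$\theta>0$, and $N$, depending only on $p$, $K'$, and the doubling constant,
such that the following hold \cite[Chapter I]{ST}.
\begin{enumerate}
\item[(W1)] $[\nu]_{A_{p/\sigma}}\le N$, and the maximal operator
$M_\sigma g(z)=\sup_{B\ni z}\av{g}_{\sigma,B}$ has norm at most $N$ on
$L_p(\nu\,d\mu)$.
\item[(W2)] $\nu(3B)\le N\nu(B)$ and
$\nu(E)\le N(\mu(E)/\mu(B))^\theta\nu(B)$ for every ball $B$ and measurable
$E\subset B$.
\end{enumerate}
We also use Rubio de Francia's extrapolation theorem in the form of
\cite[Theorem 2.5]{DK18}. Its use for mixed norms follows that paper.
\begin{enumerate}
\item[(W3)] There is $K_1=K_1(p,q,K)$ with the following property. If two
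functions on $\bR$ satisfy $\|g_1\|_{L_p(\nu_0)}\le N\|g_2\|_{L_p(\nu_0)}$
whenever $[\nu_0]_{A_p(\bR)}\le K_1$, then
$\|g_1\|_{L_q(\omega_0)}\le4N\|g_2\|_{L_q(\omega_0)}$ whenever
$[\omega_0]_{A_q(\bR)}\le K$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{mixed}]
Extend $a$ as before. Let $G$ be bounded with bounded support, let $u$ be
the $L_2$-solution of $(A,G)$ in $\bR^{d+1}$, and put $U=|\cD u|$. Let $\nu$
be a weight on $(\Omega,\mu)$ with $[\nu]_{A_p}\le K'$, the balls being the
cylinders. In the first two steps we prove that
\begin{equation}\label{weighted}
\|U\|_{L_p(\nu\,d\mu)}\le N\|G\|_{L_p(\nu\,d\mu)},
\end{equation}
with $\gamma_0,\lambda_0,N$ depending only on $d,\alpha,\kappa,p,K'$. Since
$[\min\{\nu,k\}]_{A_p}\le2^p[\nu]_{A_p}$, monotone convergence lets us
assume that $\nu$ is bounded. Put $s=(1+\sigma)/2$, and let $\delta\in(0,1)$
be a number to be chosen. Take $\gamma_0$ so small and $\lambda_0$ so large
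that \eqref{Lp} holds with the exponents $p$ and $s$, and that
$\gamma_0^{1/s-1/\sigma}\le\delta$ and $R\sqrt\lambda\ge1/\delta$. Then the
left-hand side of \eqref{weighted} is finite. Put $H=\max\{U,|G|/\delta\}$.

\emph{Step 1.} We claim that for every cylinder $C$ and every $m>0$,
\begin{equation}\label{density}
\av{H}_{\sigma,10C}\le m\quad\text{implies}\quad
\mu(C\cap\{U>\Lambda'm\})\le N\delta\mu(C),
\end{equation}
with $\Lambda'\ge1$ and $N$ independent of $\delta$. Let $r$ be the radius
of $10C$.

Suppose that $r>R$. Take $\zeta\in C_0^\infty(2C)$ with $0\le\zeta\le1$,
$\zeta=1$ on $C$, and $|D\zeta|^2+|\zeta_t|\le Nr^{-2}$. Then $\zeta u$ is
the $L_2$-solution in $\bR^{d+1}$ with data
\[
\zeta G+\Big(u\,aD\zeta,\
\lambda^{-1/2}\big[u\zeta_t-(aDu-F)\cdot D\zeta\big]\Big).
\]
As $r\sqrt\lambda\ge1/\delta$, these data are bounded by
$N\delta H\chi_{2C}$. So \eqref{Lp} gives $\av{U}_{s,C}\le N\delta m$, and
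\eqref{density} follows from Chebyshev's inequality.

Suppose that $r\le R$, and take $\bar A$ from \eqref{osc} for $10C$. Let $v$
be the $L_2$-solution in $\bR^{d+1}$ with matrix $\bar A$ and data
$(G+(\bar A-A)\cD u)\chi_{10C}$. Since a simple matrix satisfies
\eqref{osc} trivially, \eqref{Lp} and H\"older's inequality give
\[
\av{\cD v}_{s,10C}\le N\av{G}_{s,10C}
+N\gamma_0^{1/s-1/\sigma}\av{U}_{\sigma,10C}\le N\delta m.
\]
The difference $u-v$ solves $(\bar A,0)$ in $10C$. Hence $W=|\cD(u-v)|$ is
bounded in $2C$ by Proposition \ref{lip}, and $\av{W}_{1,2C}\le Nm$. We now
lower the exponent in that proposition in the usual way. Let $\ell(z)$ be
the distance from $z$ to the complement of $2C$, divided by the radius of
$2C$, and let $B=\esssup_{2C}\ell^nW<\infty$. Apply Proposition \ref{lip} in
the cylinder centered at $z$ whose radius is half that distance. With
\eqref{doubling}, this gives
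\[
W(z)^2\le N\ell(z)^{-2n}B\av{W}_{1,2C}
\quad\text{for a.e.\ }z\in2C\cap\Omega.
\]
Thus $B\le Nm$, and $W\le Nm$ on $C$. Chebyshev's inequality for $\cD v$ now
gives \eqref{density}.

\emph{Step 2.} Select cylinders $C^z$ as in the proof of Theorem \ref{main},
with $\av{H}_{\sigma,C}$ in place of $\av{H}_C$. Then $M_\sigma H\ge m$ on
$C^z\cap\Omega$. By \eqref{density} for $3C^z$ and (W2),
\[
\nu(3C^z\cap\{U>\Lambda'm\})\le N\delta^\theta\nu(C^z).
\]
Vitali's lemma gives
$\nu(\{U>\Lambda'm\})\le N\delta^\theta\nu(\{M_\sigma H\ge m\})$. Multiply
by $m^{p-1}$, integrate, and use (W1) to get
\[
\|U\|^p_{L_p(\nu\,d\mu)}\le N\delta^\theta\|U\|^p_{L_p(\nu\,d\mu)}
+N\delta^{\theta-p}\|G\|^p_{L_p(\nu\,d\mu)}.
\]
A small $\delta$ yields \eqref{weighted}.

\emph{Step 3.} Let $X=L_{q,p}(\Omega,\omega\,d\mu)$. If
$[\nu_0]_{A_p(\bR)}\le K_1$, then $\nu=\nu_0(t)\omega_1(x)$ satisfies
$[\nu]_{A_p}\le NK_1K$. Apply \eqref{weighted} with these weights, and then
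(W3) to the $L_p(\bR^d_+,\omega_1x_d^\alpha\,dx)$ norms of $U(t,\cdot)$ and
$G(t,\cdot)$. This gives
\begin{equation}\label{X}
\|\cD u\|_X\le N\|G\|_X.
\end{equation}
By (W1) for $\omega_0$ and $\omega_1$ and H\"older's inequality, there is
$s_0=s_0(d,\alpha,p,q,K)>1$ such that $X$ embeds in $L_{s_0}(O)$ for every
bounded $O$. Bounded functions with bounded support are dense in $X$. So
\eqref{X} gives existence and the estimate by approximation, as in Step 3 of
the proof of Theorem \ref{main}.

For uniqueness, let $X'$ be the space $L_{q',p'}$ with the weights
$\omega_0^{1-q'}\in A_{q'}$ and $\omega_1^{1-p'}\in A_{p'}$, whose constants
are at most $K^{q'-1}$ and $K^{p'-1}$. Decrease $\gamma_0$ and increase
$\lambda_0$ so that the adjoint problem satisfies \eqref{X} in $X'$ and
\eqref{Lp} with the exponent $s_0'$. In Step 4 of the proof of Theorem
\ref{main} we then have $\cD(\eta u),G\in X$ and
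$\cD v,\tilde G\in X'\cap L_{s_0'}$. Hence Lemma \ref{dual} applies with the
exponent $s_0$, and the argument there gives $u=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} E. Acerbi and G. Mingione,
\emph{Gradient estimates for a class of parabolic systems},
Duke Math. J. \textbf{136} (2007), 285--320.

\bibitem{BD} B. Bekmaganbetov and H. Dong,
\emph{Singular-degenerate parabolic systems with the conormal boundary
condition on the upper half space}, arXiv:2509.18418.

\bibitem{BW} S.-S. Byun and L. Wang,
\emph{Elliptic equations with BMO coefficients in Reifenberg domains},
Comm. Pure Appl. Math. \textbf{57} (2004), 1283--1310.

\bibitem{CP} L. A. Caffarelli and I. Peral,
\emph{On $W^{1,p}$ estimates for elliptic equations in divergence form},
Comm. Pure Appl. Math. \textbf{51} (1998), 1--21.

\bibitem{DK11} H. Dong and D. Kim,
\emph{$L_p$ solvability of divergence type parabolic and elliptic systems
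with partially BMO coefficients},
Calc. Var. Partial Differential Equations \textbf{40} (2011), 357--389.

\bibitem{DK18} H. Dong and D. Kim,
\emph{On $L_p$-estimates for elliptic and parabolic equations with $A_p$
weights}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5081--5130;
arXiv:1603.07844.

\bibitem{DP0} H. Dong and T. Phan,
\emph{Regularity theory for parabolic equations with singular degenerate
coefficients}, Calc. Var. Partial Differential Equations \textbf{60} (2021);
arXiv:1802.09294.

\bibitem{DP} H. Dong and T. Phan,
\emph{On parabolic and elliptic equations with singular or degenerate
coefficients}, Indiana Univ. Math. J. \textbf{72} (2023); arXiv:2007.04385.

\bibitem{FP} J. Fang and T. Phan,
\emph{Non-homogeneous parabolic conormal boundary problem with
singular-degenerate coefficients}, arXiv:2611.23210.

\bibitem{KK} D. Kim and N. V. Krylov,
\emph{Parabolic equations with measurable coefficients},
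Potential Anal. \textbf{26} (2007), 345--361.

\bibitem{Li} J.-L. Lions,
\emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux
limites}, Springer, Berlin, 1961.

\bibitem{Ne} J. Ne\v cas,
\emph{Sur une m\'ethode pour r\'esoudre les \'equations aux d\'eriv\'ees
partielles du type elliptique, voisine de la variationnelle},
Ann. Scuola Norm. Sup. Pisa (3) \textbf{16} (1962), 305--326.

\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky,
\emph{Weighted Hardy spaces}, Lecture Notes in Math. 1381, Springer,
Berlin, 1989.

\end{thebibliography}

\end{document}
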